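\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\rank}{rank}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}
\title[The rank formula for linear representations]{A short proof of the rank formula for linear representations of finite geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sin, Sorci and Xiang used character theory to find the rank of the incidence matrix of a {\it linear representation}, over any field whose characteristic differs from that of the geometry. We prove their formula by a short induction, whose only tool is to average a function along parallel lines. The same averaging shows directly that one of the associated LDPC codes is spanned by its plane words. For the other code we give a basis of capacitor words.
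\end{abstract}

\maketitle

\section{Introduction}
Incidence matrices of finite geometries are a standard source of the low-density parity-check (LDPC) codes of Gallager \cite{RGG}; see for example \cite{KLF}. The rows of such a matrix are often dependent, so finding the dimension of the code is a rank problem. This note concerns a family of geometries for which that problem was solved by Sin, Sorci and Xiang \cite{SSX}.

Let $q$ be a power of a prime $p$, and let $V$ be a vector space of dimension $n\ge2$ over $\Fq$. We regard $V$ as the point set of an affine space, with $H=\PG(V)$ at infinity. Thus a point $u$ of $H$ is a one-dimensional subspace of $V$, and the affine lines with {\it direction} $u$ are the cosets $x+u$. For $\K\subseteq H$, the {\it linear representation} $T_{n-1}^*(\K)$ has point set $V$ and line set
\[
L=\{x+u\mid x\in V,\ u\in\K\}.
\]
Let $N$ be its incidence matrix, with rows indexed by $V$ and columns by $L$. A linear function $\theta\in V^*=\Hom_{\Fq}(V,\Fq)$ {\it vanishes at} $u\in H$ if $u\subseteq\ker\theta$. Our aim is a simpler proof of the following result, the main theorem of \cite{SSX}.

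\begin{theorem}[Sin, Sorci and Xiang]\label{main}
Over any field $F$ of characteristic different from $p$,
\[
\rank_FN=\#\{\theta\in V^*\mid \theta\text{ vanishes at some point of }\K\}.
\]
For nonempty $\K$ this number is $1+(q-1)h_\K$, where $h_\K$ counts the hyperplanes of $H$ that meet $\K$.
\end{theorem}

\begin{remark}
The second formula needs $\K\neq\emptyset$, which is tacit in \cite{SSX}. For empty $\K$ the rank is $0$, as the first formula says.
\end{remark}

The null spaces $\CC\subseteq F^L$ of $N$ and $\DD\subseteq F^V$ of $N^T$ are the two LDPC codes of the geometry. For $n=3$, special cases of Theorem~\ref{main} were found earlier by Sin and Xiang \cite{SX} and by Vandendriessche \cite{V,V2}. For the Wenger graphs, the real rank can be read from the spectrum computed by Cioab\u{a}, Lazebnik and Li \cite{CLL}. The only proof of the general theorem known to us is that of \cite{SSX}, which expands the lines in the characters of $V$. That argument can be written more compactly, but it still has to adjoin a $p$-th root of unity to $F$, match the characters with $V^*$ through the trace, show that they form a basis of $F^V$, and evaluate character sums.

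The proof given here needs none of these steps and constructs no basis. Fix a direction $u$. A linear function either vanishes at $u$ or does not. An $F$-valued function is, in a unique way, the sum of one that is constant on each line with direction $u$ and one that sums to zero on each such line. So a count and a dimension obey the same recurrence, and since they start from the same value they are equal.

The closest earlier argument is in \cite{SSX} itself. In the proof of Theorem 3.1 there, the authors add one point to $\K$, project from it, and deduce a recurrence for the rank {\it from} Theorem~\ref{main}. We establish that recurrence directly and obtain the theorem from it. The ingredients are classical. The recurrence for linear functions is deletion--contraction, familiar from the critical problem of Crapo and Rota \cite{CR}. Averaging over a subgroup is the device behind Maschke's theorem, and commuting averages are used to count degrees of freedom in the analysis of variance \cite{T}. Inductive computations of joint kernels of commuting operators also occur in spline theory \cite{BRS}. No result from these sources is assumed below.

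The whole proof of Theorem~\ref{main} is in \S\ref{proof}. In \S\ref{codes} we give short proofs of the two theorems of \cite{SSX} on generators for $\CC$ and $\DD$, and in \S\ref{app} we evaluate the rank for arcs. Throughout, $F$ is a field in which $q\neq0$.

\section{Proof of Theorem~\ref{main}}\label{proof}
For a subspace $W$ of $V$ and a subset $\K$ of $H$, let
\begin{itemize}
\item $D(W,\K)$ be the space of functions $f:V\to F$ that are constant on each coset of $W$ and sum to zero on each line with direction in $\K$;
\item $Z(W,\K)$ be the set of $\theta\in V^*$ that vanish on $W$ and at no point of $\K$.
\end{itemize}

\begin{lemma}\label{count}
$\dim_F D(W,\K)=\abs{Z(W,\K)}$.
\end{lemma}

\begin{proof}
We use induction on $\abs{\K}$, for all $W$ at once. If $\K$ is empty, then $D(W,\K)$ is the space of all $F$-valued functions on $V/W$ and $Z(W,\K)$ is the dual space of $V/W$, so both sides equal $\abs{V/W}$.

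Suppose that the lemma holds for $\K$, and let $\K'=\K\cup\{u\}$. Sorting linear functions by whether they vanish at $u$ gives
\begin{equation}\label{splitZ}
Z(W,\K)=Z(W+u,\K)\sqcup Z(W,\K').
\end{equation}
The lemma for $\K'$ will therefore follow once we show that
\begin{equation}\label{splitD}
D(W,\K)=D(W+u,\K)\oplus D(W,\K').
\end{equation}
The first summand consists of the members of $D(W,\K)$ that are constant on each line with direction $u$, and the second of those that sum to zero on each such line. They intersect in $0$, since a line has $q$ points and $q\neq0$ in $F$. Given $f\in D(W,\K)$, form its average
\begin{equation}\label{average}
(A_uf)(x)=\frac1q\sum_{v\in u}f(x+v).
\end{equation}
Translations permute the cosets of $W$ and the lines of any given direction, so $D(W,\K)$ contains all translates of $f$, and hence contains $A_uf$. On each line with direction $u$, the function $A_uf$ is constant and has the same sum as $f$. Thus $f=A_uf+(f-A_uf)$ is the decomposition required by \eqref{splitD}.
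\end{proof}

The null space of $N^T$ is $D(0,\K)$. Hence
\[
\rank_FN=q^n-\dim_F D(0,\K)=\abs{V^*}-\abs{Z(0,\K)},
\]
which is the number of $\theta\in V^*$ vanishing at some point of $\K$. If $\K$ is nonempty, these are the zero function and the $q-1$ functions defining each hyperplane of $H$ that meets $\K$. Theorem~\ref{main} is proved.\qed

\section{The codes associated to $T_{n-1}^*(\K)$}\label{codes}
We write $\chi_S$ for the characteristic function of a subset $S$ of $V$.

\subsection{The Code $\CC$}
Let $u,u'$ be distinct points of $\K$ and let $T$ be a coset of $u+u'$. The corresponding {\it plane word} takes the value $1$ on the lines of $T$ with direction $u$, the value $-1$ on those with direction $u'$, and $0$ on the rest of $L$. The next statement was conjectured by Vandendriessche \cite{V2}, who proved it for $n=3$. It was derived from the rank formula in \cite[Theorem 3.1]{SSX}. We keep the induction on $\abs{\K}$ used there, but the average \eqref{average} removes the need to compare dimensions.

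\begin{theorem}
The plane words span $\CC$.
\end{theorem}

\begin{proof}
For $c\in F^L$ and $u\in\K$, define $c_u:V\to F$ by $c_u(x)=c(x+u)$. This identifies $F^L$ with the space of families $(c_u)_{u\in\K}$ in which each $c_u$ is constant on the cosets of $u$, and $c\in\CC$ if and only if $\sum_u c_u=0$. A plane word has components $\chi_T$ at $u$ and $-\chi_T$ at $u'$, and no others, so it lies in $\CC$. It follows also that if $g$ is constant on the cosets of $u+u'$, then the word $w(u,u',g)$ with components $g$ at $u$ and $-g$ at $u'$ is a linear combination of plane words.

There is nothing to prove if $\K$ is empty. Otherwise fix $u\in\K$ and let $c\in\CC$. For $u'\neq u$ the function $A_uc_{u'}$ is constant on the cosets of $u+u'$, so we may form the codeword
\[
c'=c+\sum_{u'\in\K\setminus\{u\}}w(u,u',A_uc_{u'}).
\]
As $A_uc_u=c_u$, its component at $u$ is $A_u\bigl(\sum_{u'\in\K}c_{u'}\bigr)=0$. So $c'$ belongs to the code of $\K\setminus\{u\}$. By induction $c'$ is a combination of plane words, and therefore so is $c$.
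\end{proof}

\subsection{The Code $\DD$}
Assume that $\K$ is nonempty. A {\it capacitor word} is a difference $\chi_{U_1}-\chi_{U_2}$, where $U_1$ and $U_2$ are parallel affine hyperplanes whose subspace at infinity misses $\K$. Each line of $L$ meets both hyperplanes exactly once, so such a word lies in $\DD$. It is shown in \cite[\S3.2]{SSX}, using characters, that these words span $\DD$. One can in fact select a basis from them.

\begin{theorem}
The capacitor words $w_\theta=\chi_{\theta^{-1}(1)}-\chi_{\theta^{-1}(0)}$, for $\theta\in Z(0,\K)$, form a basis of $\DD$.
\end{theorem}

\begin{proof}
By Lemma~\ref{count} it is enough to prove independence. Let $\theta,\psi\in Z(0,\K)$; both are nonzero. Consider the sum of $w_\theta$ over the hyperplane $\psi^{-1}(1)$. If $\theta=\psi$, it is $q^{n-1}\neq0$. If $\theta=a\psi$ with $a\neq0,1$, then every term is zero. If $\theta$ and $\psi$ are linearly independent, it is $q^{n-2}-q^{n-2}=0$. Summing a relation $\sum_\theta b_\theta w_\theta=0$ over $\psi^{-1}(1)$ therefore gives $b_\psi=0$.
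\end{proof}

\section{Applications}\label{app}
The two families treated in \cite[\S4]{SSX} are both arcs, and one formula covers them.

\begin{corollary}\label{arcs}
Suppose that $\abs{\K}=k\geq1$ and that every set of at most $n$ points of $\K$ is independent. Then
\[
\rank_FN=1+\sum_{j=1}^{n-1}(-1)^{j-1}\binom{k}{j}(q^{n-j}-1).
\]
\end{corollary}

\begin{proof}
The number of nonzero linear functions vanishing at $j$ given points of $\K$ is $q^{n-j}-1$ if $j<n$, and is $0$ otherwise. Apply inclusion--exclusion and Theorem~\ref{main}.
\end{proof}

\subsection{Wenger graphs}
These are the incidence graphs that arise from $\K=\{\langle(1,t,\dots,t^{n-1})\rangle\mid t\in\Fq\}$. By the Vandermonde determinant, Corollary~\ref{arcs} applies with $k=q$. For $n=3$ both codes have dimension $(q^3-2q^2+3q-2)/2$, the value found in \cite{SX,V}.

\subsection{Hyperovals}
If $n=3$, $q$ is even and $\K$ is a hyperoval, then $k=q+2$. The corollary gives the rank $1+(q-1)\binom{q+2}{2}$, in agreement with \cite{V2,SSX}.

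\end{document}
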